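\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Nonequilibrium steady states in anharmonic bead-spring networks:\\ Effective Hamiltonians and the role of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which networks of beads and nonlinear springs, coupled to baths at different temperatures, have a Boltzmann steady state whose effective Hamiltonian is quadratic in the velocities and arbitrary in the positions. Under a standard controllability condition, such a state exists exactly when each nonlinear spring satisfies a linear-algebraic balance condition and the resulting explicit density is normalizable. Polynomials of higher degree give no further solutions if every bead touches a bath or the dynamics mixes exponentially. For a chain between two baths, a single anharmonic spring violates the condition. With loops it can hold, and we solve exactly a heat-conducting five-bead system containing a spring of arbitrary shape. We also prove that in harmonic networks the position distribution of the hot bead narrows strictly with increasing mass, while that of the cold bead broadens. For nonlinear springs as well, the position distribution can equal the overdamped one only if all beads see the same temperature.
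\end{abstract}

\maketitle

\section{Introduction}

Beads joined by springs entered statistical physics as a model of polymers \cite{rouse}, and became a standard model of heat conduction when Rieder, Lebowitz and Lieb found the Gaussian steady state of a harmonic chain between two baths \cite{rll}. Tu wrote that state as a Boltzmann weight $\exp[-(H+\Delta H)/T_e]$, with an effective temperature $T_e$ and an effective Hamiltonian $H+\Delta H$ \cite{tu}. Thomas and Johal applied this description to one and two beads \cite{tj1}. They found a mass-independent position distribution for one bead, and observed for two beads that the distribution of the hot bead narrows as the mass grows. Their sequel treats two unequal masses and lists larger networks and anharmonic springs as open directions \cite{tj2}.

For anharmonic networks, Cuneo, Eckmann, Hairer and Rey-Bellet proved existence and uniqueness of the steady state under broad conditions \cite{cehr}, but little is known about its form. Lefevere and Schenkel studied it perturbatively \cite{ls}, and simulations show non-Maxwellian velocities \cite{ak}. For two particles with a pair potential, the relative coordinate can have a Boltzmann distribution \cite{liu}, a property that does not extend in general to three \cite{wg}. H\'erau, Hitrik and Sj\"ostrand excluded a related structure, supersymmetry, for two oscillators with a suitably chosen potential \cite{hhs}. Random vibration theory supplies sufficient conditions for explicit stationary densities \cite{soize}. We know of no earlier necessary and sufficient condition for a network to have an effective Hamiltonian.

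Here we give such a condition, for any number of beads and any masses, frictions and temperatures. It shows that among chains with baths at their ends, a velocity-quadratic effective Hamiltonian exists out of equilibrium only for a single bead or for harmonic springs. It also produces solvable anharmonic networks that conduct heat. We then turn the observations of Refs.~\cite{tj1,tj2} on mass into theorems for networks.

Section~\ref{net} states the classification and its consequences for entropy production. Section~\ref{five} solves the five-bead system, and Sec.~\ref{mass} treats mass and the overdamped limit. Section~\ref{erg} uses ergodicity to exclude higher powers of the velocities. The two longer proofs are in the appendices.

\section{\label{net}Steady-state probability distribution for a network of beads}

Consider $N$ beads with positions $x_i\in\mathbb R$, velocities $v_i$ and masses $m_i$, and let $e_i$ be the unit vectors of $\mathbb R^N$. A spring $\nu$ has extension $r_\nu=b_\nu\cdot x$, where $b_\nu=e_i-e_j$ if it joins beads $i$ and $j$, and $b_\nu=e_i$ if it ties bead $i$ to a wall. Parallel springs count as one. With $U(x)=\sum_\nu V_\nu(r_\nu)$ and $k_B=1$, the Langevin equations are
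\begin{equation}
dx_i=v_i\,dt,\qquad m_i\,dv_i=-(\partial_iU+\gamma_iv_i)\,dt+\sqrt{2\gamma_iT_i}\,dw_i ,
\label{lang}
\end{equation}
where the $w_i$ are independent Wiener processes. The beads with $\gamma_i>0$ form the set $\mathcal B$ and have $T_i>0$. A bead touching several baths $\alpha$ has $\gamma_i=\sum_\alpha\gamma_{i\alpha}$ and $\gamma_iT_i=\sum_\alpha\gamma_{i\alpha}T_\alpha$. We make two assumptions.

(H1) Each $V_\nu$ is smooth and tends to $+\infty$ as $|r|\to\infty$. The beads form a connected graph, and there is at least one wall spring.

(H2) Start from $F=\mathcal B$, and add a bead $l$ to $F$ whenever some $i\in F$ has $l$ as its only neighbor outside $F$. Then $F$ eventually contains all beads.

Assumption (H2) is the controllability condition C1 of Ref.~\cite{cehr}. It holds for chains with a bath at an end, for rectangular lattices with baths along a face, and whenever every bead touches a bath.

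A spring is anharmonic if $V_\nu''$ is not constant, and $\mathcal A$ denotes the set of such springs. Since (H1) excludes cubic polynomials, $V_\nu''''\not\equiv0$ for $\nu\in\mathcal A$.

Taking $\sqrt{m_i}\,x_i$ as coordinates sets all masses to one. It divides $\gamma_i$ by $m_i$ and the $i$th entry of $b_\nu$ by $\sqrt{m_i}$. We use these coordinates except in Sec.~\ref{mass}; only the signs and supports of the $b_\nu$ will matter. Put $\Gamma=\mathrm{diag}(\gamma_i)$, $D=\mathrm{diag}(\gamma_iT_i)$, $z=(x,v)$ and $H=|v|^2/2+U$. By a steady state we mean a smooth positive probability density $P=e^{-\Phi}$ solving the stationary Fokker--Planck equation, which reads
\begin{equation}
v\cdot\nabla_x\Phi-(\nabla U+\Gamma v)\cdot\nabla_v\Phi+\nabla_v\Phi\cdot D\nabla_v\Phi+\Tr(\Gamma-D\nabla_v^2\Phi)=0 .
\label{fp}
\end{equation}

Any positive density is formally a Boltzmann weight, so an effective Hamiltonian has content only if its form is restricted. We say that $P$ has an \emph{effective Hamiltonian of degree $d$} if $\Phi$ is a polynomial of degree $d$ in $v$ whose coefficients are arbitrary smooth functions of $x$. Degree two means
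\begin{equation}
\Phi=\tfrac12v\cdot S(x)v+a(x)\cdot v+\phi(x).
\label{ansatz}
\end{equation}
This allows any mass tensor, vector potential and scalar potential, and includes the form used in Refs.~\cite{tu,tj1,tj2}. Equivalently, the velocities are Gaussian at fixed positions.

\subsection{The harmonic reference network}

Give each anharmonic spring an arbitrary stiffness $k_\nu>0$, and put $k_\nu=V_\nu''$ for the others. The matrix $K=\sum_\nu k_\nu b_\nu b_\nu^T$ is positive definite. After a shift of origin, and up to a constant,
\begin{equation}
U=\tfrac12x\cdot Kx+\sum_{\nu\in\mathcal A}W_\nu(r_\nu),\qquad W_\nu''=V_\nu''-k_\nu .
\end{equation}
The reference network is obtained by dropping the $W_\nu$. Its drift is $-Az$ and its diffusion matrix is $\mathcal D$, where
\begin{equation}
A=\begin{bmatrix}0&-I\\K&\Gamma\end{bmatrix},\qquad \mathcal D=\begin{bmatrix}0&0\\0&D\end{bmatrix}.
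\end{equation}

No eigenvector $u$ of $K$ vanishes on $\mathcal B$, because at each step of (H2), row $i$ of the eigenvalue equation would force $u_l=0$. This is the standard criterion for all eigenvalues of $A$ to have positive real part and for
\begin{equation}
\sigma=2\int_0^\infty e^{-tA}\mathcal De^{-tA^T}dt=\begin{bmatrix}X&Z\\Z^T&Y\end{bmatrix}
\label{sigma}
\end{equation}
to be positive definite. The reference steady state is $P_0\propto e^{-\Phi_0}$ with $\Phi_0=z\cdot\sigma^{-1}z/2$. The covariance $\sigma$ is the unique solution of $A\sigma+\sigma A^T=2\mathcal D$, that is,
\begin{equation}
Z^T=-Z,\qquad Y=XK+Z\Gamma,\qquad \Gamma Y+Y\Gamma+KZ-ZK=2D .
\label{lyap}
\end{equation}

We call a spring \emph{balanced} if, for some $\theta_\nu>0$,
\begin{equation}
Zb_\nu=0,\qquad Yb_\nu=\theta_\nu b_\nu .
\label{bal}
\end{equation}
In words, its rate of extension has the same covariance with every position and velocity as it would have in equilibrium at temperature $\theta_\nu$.

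\subsection{Existence of an effective Hamiltonian}

\begin{theorem}\label{main}
Under (H1) and (H2), a steady state with an effective Hamiltonian of degree two exists if and only if every anharmonic spring is balanced and
\begin{equation}
P(z)=\frac1{\mathcal Z}\exp\Big[-\frac12z\cdot\sigma^{-1}z-\sum_{\nu\in\mathcal A}\frac{W_\nu(r_\nu)}{\theta_\nu}\Big]
\label{sol}
\end{equation}
is normalizable. That steady state is then given by Eq.~\eqref{sol}. No other degree is possible if every bead touches a bath, or if the mixing estimate \eqref{mix} below holds.
\end{theorem}

Condition \eqref{bal} does not involve the shapes of the anharmonic potentials, and the theorem holds for every choice of the auxiliary $k_\nu$. If the $V_\nu$ grow at least quadratically, small $k_\nu$ make the $W_\nu$ bounded below, and normalizability is automatic.

\begin{proof}
Condition \eqref{bal} says that $(0,b_\nu)$ is an eigenvector of $\sigma$ with eigenvalue $\theta_\nu$. It is therefore equivalent to
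\begin{equation}
b_\nu\cdot\nabla_v\Phi_0=b_\nu\cdot v/\theta_\nu\quad\text{for all }z.
\label{bal2}
\end{equation}
Adding $W_\nu$ to $U$ and $W_\nu/\theta_\nu$ to $\Phi$ leaves $\nabla_v\Phi$ unchanged. It changes the left side of Eq.~\eqref{fp} by
\begin{equation}
W_\nu'(r_\nu)\,\big(b_\nu\cdot v/\theta_\nu-b_\nu\cdot\nabla_v\Phi\big),
\label{change}
\end{equation}
which vanishes by Eq.~\eqref{bal2}. This proves sufficiency. Necessity, which is the main part of the theorem, is proved in Appendix A.

Now let $\Phi$ have degree $d$, with leading part $\Phi_d$. Normalizability requires $d\ge1$ and $\Phi_d\ge0$, since otherwise $\Phi$ is bounded above on a set of infinite volume. Hence $d$ is even. If $d\ge4$, then $2d-2>d+1$, and the terms of degree $2d-2$ in Eq.~\eqref{fp} give $\nabla_v\Phi_d\cdot D\nabla_v\Phi_d=0$. When every bead touches a bath, this forces $\Phi_d=0$, a contradiction. The mixing case is treated in Sec.~\ref{erg}.
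\end{proof}

For $N=1$, Eq.~\eqref{lyap} gives $Z=0$ and $Y=T_1$, so the spring is always balanced. With two baths, $\theta=(\gamma_LT_L+\gamma_RT_R)/(\gamma_L+\gamma_R)$, the one-bead effective temperature of Refs.~\cite{tu,tj1}.

\subsection{\label{ep}The entropy production in the network}

The heat entering bead $i$ from its bath is $\dot Q_i=\gamma_i(T_i-\langle v_i^2\rangle)$. With at most one bath per bead, the entropy production rate is $-\sum_{i\in\mathcal B}\dot Q_i/T_i$.

\begin{corollary}\label{same}
In the state \eqref{sol}, the velocity distribution, the heat currents and the entropy production equal those of the reference network.
\end{corollary}

\begin{proof}
Under $P_0$ we have $\langle r_\nu v\rangle=Z^Tb_\nu=0$ for $\nu\in\mathcal A$. As $P_0$ is Gaussian, $v$ is independent of $(r_\nu)_{\nu\in\mathcal A}$. Reweighting by a function of these extensions leaves the law of $v$ unchanged.
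\end{proof}

In the reference network, the diagonal of the last equation in \eqref{lyap} gives
\begin{equation}
\dot Q_i=\sum_jK_{ij}Z_{ji}.
\label{flux}
\end{equation}
We need a strict form of the known fact that the hottest bath cannot absorb heat \cite{ez}.

\begin{lemma}\label{hot}
If the $T_i$, $i\in\mathcal B$, are not all equal, then $\dot Q_i>0$ in the reference network at any bead with the largest $T_i$. In particular, $\Gamma Z\ne0$.
\end{lemma}

\begin{proof}
Let $R(t)$ be the lower right block of $e^{-tA}$. By Eq.~\eqref{sigma}, $Y_{ii}=\sum_{j\in\mathcal B}c_{ij}T_j$ with $c_{ij}=2\gamma_j\int_0^\infty R_{ij}^2\,dt$. The case of equal temperatures shows that $\sum_jc_{ij}=1$. The Laplace transform of $R$ is $\lambda(\lambda^2+\lambda\Gamma+K)^{-1}$. For $\lambda>0$ the matrix in parentheses is positive definite and irreducible, with nonpositive off-diagonal entries, so all entries of its inverse are positive. Thus every $c_{ij}>0$, and $Y_{ii}<\max_jT_j$. The last claim follows from Eq.~\eqref{flux} and $Z^T=-Z$.
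\end{proof}

\begin{corollary}\label{nogo}
Suppose that the $T_i$, $i\in\mathcal B$, are not all equal. There is no effective Hamiltonian of degree two in either of these cases:

(a) a chain of $N\ge2$ beads with baths at its two ends and at least one anharmonic spring;

(b) a network in which the $b_\nu$, $\nu\in\mathcal A$, span at least $N-1$ dimensions.

Under either additional hypothesis of Theorem~\ref{main}, there is none of any degree.
\end{corollary}

\begin{proof}
(a) By Eq.~\eqref{flux} and antisymmetry, $K_{i,i+1}Z_{i+1,i}=\dot Q_1$ for every $i<N$, and $\dot Q_N=-\dot Q_1$. If $Zb_\nu=0$ for any one spring, then some $Z_{i+1,i}$ vanishes. Hence $\dot Q_1=\dot Q_N=0$, contrary to Lemma~\ref{hot}.

(b) Balance would give the antisymmetric matrix $Z$ rank at most one. Then $Z=0$, again contrary to Lemma~\ref{hot}.
\end{proof}

In the two-bead system of Refs.~\cite{tj1,tj2} both beads touch a bath. Any anharmonicity in any of its three springs therefore excludes all degrees. Case (b) covers Fermi--Pasta--Ulam--Tsingou (FPUT) and $\phi^4$ lattices of any dimension.

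\section{\label{five}The five-bead system}

In a chain, all the heat passes through every bead. With loops it can bypass a nonlinear spring, much as current bypasses the detector of a balanced Wheatstone bridge.

Take five beads of unit mass. Beads 1 and 2 touch baths at $T_L$ and $T_R$ with unit friction. The springs wall--1, wall--2, 1--3 and 2--3 have stiffness 2. The springs 1--5, 2--5 and 3--4 have stiffness 1, and the spring 4--5 has stiffness 3. Bead 5 is tied to a wall by \emph{any} smooth potential $V(x_5)$ that grows at least quadratically. Thus
\begin{equation}
K=\begin{bmatrix}5&0&-2&0&-1\\0&5&-2&0&-1\\-2&-2&5&-1&0\\0&0&-1&4&-3\\-1&-1&0&-3&5+k\end{bmatrix},
\end{equation}
with $k>0$ small. Write $T_e=(T_L+T_R)/2$ and $\tau=(T_L-T_R)/2$.

We also allow a friction $\gamma_5\ge0$ at temperature $T_e$ on bead 5. For $\gamma_5>0$, (H2) holds. For $\gamma_5=0$ it fails, but the sufficiency proof and Corollary~\ref{same} only require that no eigenvector $u$ of $K$ vanish on beads 1 and 2. For such a vector, row 1 gives $u_5=-2u_3$, and rows 3 and 4 give $u_4^2-u_3u_4+5u_3^2=0$. Hence $u=0$.

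\subsection{The probability distribution}

Let $n=e_1-e_2$, so that $Kn=5n$ and $\Gamma n=n$. We look for a solution of Eq.~\eqref{lyap} of the form
\begin{equation}
X=T_eK^{-1}+\tau(n\xi^T+\xi n^T),\quad Y=T_eI+\tau(n\eta^T+\eta n^T),\quad Z=\tau(n\zeta^T-\zeta n^T).
\label{cov5}
\end{equation}
Substitution shows that it suffices to have
\begin{equation}
\eta=5\xi-\zeta=K\xi+\Gamma\zeta,\qquad (I+\Gamma)\eta+(5I-K)\zeta=e_1+e_2 .
\end{equation}
For every $k$ and $\gamma_5$, these equations are satisfied by
\begin{equation}
\xi=\frac{(15,15,6,-10,0)^T}{238},\quad \eta=\frac{(69,69,-20,-46,0)^T}{238},\quad \zeta=\frac{(6,6,50,-4,0)^T}{238}.
\end{equation}
The fifth entries vanish, so $Ze_5=0$ and $Ye_5=T_ee_5$. The nonlinear spring is balanced, and
\begin{equation}
P(z)=\frac1{\mathcal Z}\exp\Big[-\frac12z\cdot\sigma^{-1}z-\frac{V(x_5)-kx_5^2/2}{T_e}\Big]
\label{P5}
\end{equation}
is an exact steady state at any temperature difference.

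The symmetry $1\leftrightarrow2$ alone would give a Gibbs marginal for the symmetric variables, by the mechanism of Ref.~\cite{liu}. The tuned stiffnesses give the full joint distribution, including the correlations that carry the heat.

\subsection{The entropy production in the five-bead system}

Equation~\eqref{cov5} gives $Y_{11}=T_e+69\tau/119$. By Corollary~\ref{same}, for every $V$,
\begin{equation}
\dot Q_1=-\dot Q_2=\frac{25}{119}(T_L-T_R),\qquad \dot S^{\rm tot}=\frac{25}{119}\,\frac{(T_L-T_R)^2}{T_LT_R}.
\end{equation}

One may also attach to bead 5 a Hamiltonian system of any size, with coordinates $y$, momenta $\pi$ and energy $h(x_5,y,\pi)$. Since $\partial_{v_5}\Phi_0=v_5/T_e$, the cancellation in Eq.~\eqref{change} persists. Thus $Pe^{-h/T_e}$ is stationary whenever it is normalizable. In this state a thermometer attached to bead 5 reads exactly $T_e$, however strong or nonlinear the contact.

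\section{\label{mass}Dependence on mass and the overdamped limit}

\subsection{Comparison of the distributions at different masses}

We return to physical coordinates and write $m_i=m\mu_i$ with the $\mu_i$ fixed. Explicit covariances are available for two beads \cite{tj2} and for a uniform chain with uniform friction \cite{fal1}. The following sum rules need no explicit solution.

\begin{theorem}\label{narrow}
For a harmonic network satisfying (H1) and (H2),
\begin{equation}
\frac d{dm}\sum_i\gamma_i\langle x_i^2\rangle=0,\qquad
\frac d{dm}\sum_i\gamma_iT_i\langle x_i^2\rangle=-\sum_{i,j}\gamma_i\mu_j\langle x_iv_j\rangle^2 .
\label{sum}
\end{equation}
The second derivative is strictly negative unless all $T_i$, $i\in\mathcal B$, are equal. Apart from that case, no two values of $m$ give the same position distribution.
\end{theorem}

\begin{proof}
Rescaling $x_i$ by $\sqrt{\mu_i}$ reduces the claim to $\mu_i=1$. With $X=\langle xx^T\rangle$, $Z=\langle xv^T\rangle$ and $Y=m\langle vv^T\rangle$, the Lyapunov equation becomes
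\[
Y=XK+Z\Gamma=KX-\Gamma Z,\qquad \Gamma Y+Y\Gamma+m(KZ-ZK)=2D.
\]
Define $\mathcal L_1M=\Gamma MK+KM\Gamma$, $\mathcal L_2M=KM-MK$ and $\mathcal L_3M=\Gamma M+M\Gamma$. All three are self-adjoint for the product $(M_1,M_2)=\Tr M_1^TM_2$. Eliminating $Y$ gives
\begin{equation}
\mathcal L_1X+m\mathcal L_2Z=2D,\qquad \mathcal L_2X=\mathcal L_3Z .
\label{red}
\end{equation}
Pairing the first equation with $K^{-1}$ gives $\Tr\Gamma X=\Tr DK^{-1}$, which is independent of $m$.

Let a prime denote $d/dm$. Using Eq.~\eqref{red} and its derivative,
\begin{align}
(2D,X')&=(X,\mathcal L_1X')+m(Z,\mathcal L_2X')\nonumber\\
&=-(\mathcal L_2X,Z+mZ')+m(Z,\mathcal L_3Z')=-(Z,\mathcal L_3Z).
\end{align}
The last expression is $-2\sum_{i,j}\gamma_iZ_{ij}^2$. Lemma~\ref{hot} gives strictness.
\end{proof}

Suppose that only two beads, $L$ and $R$, touch baths, with $T_L>T_R$. Then Eq.~\eqref{sum} gives
\begin{equation}
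\gamma_L\frac{d\langle x_L^2\rangle}{dm}=-\gamma_R\frac{d\langle x_R^2\rangle}{dm}=-\frac{\sum_{i,j}\gamma_i\mu_j\langle x_iv_j\rangle^2}{T_L-T_R}<0 .
\end{equation}
The narrowing seen for two beads in Refs.~\cite{tj1,tj2} thus holds for all such networks and all parameters, and the cold bead always broadens.

\subsection{Comparison with the overdamped distribution}

If every bead touches a bath, the overdamped dynamics is $\gamma_i\,dx_i=-\partial_iU\,dt+\sqrt{2\gamma_iT_i}\,dw_i$. The springs may again be anharmonic.

\begin{theorem}\label{od}
Assume (H1), and let every bead touch a bath. Let $P$ be a steady state, for some positive masses, with $\langle|z|^2+|\nabla U|^2\rangle<\infty$. If its position marginal is stationary for the overdamped dynamics, then all $T_i$ are equal and $P$ is the Gibbs state.
\end{theorem}

The proof is in Appendix B. Conversely, the Gibbs state has the overdamped marginal $\propto e^{-U/T}$ for all masses. A single bead has only one $T_i$, however many baths it touches, which explains the mass independence found in Ref.~\cite{tj1}.

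\section{\label{erg}Ergodicity}

Normalize $H\ge0$. The mixing hypothesis of Theorem~\ref{main} is that, for some probability measure $\mu$ and constants $C,c,\vartheta>0$,
\begin{equation}
\Big|\mathbb E_zg(z_t)-\int g\,d\mu\Big|\le Ce^{\vartheta H(z)-ct}
\label{mix}
\end{equation}
for all $z$, all $t\ge0$ and all continuous $g$ with $|g|\le1$.

The main theorem of Ref.~\cite{cehr} establishes Eq.~\eqref{mix} under its conditions C1--C5. These hold, in particular, under (H1) and (H2) when the masses are equal, every bead has a wall spring, and the potentials are polynomials, of a common degree $\ell_1$ between beads and a common degree $\ell_2\le\ell_1$ at the walls. The pinned FPUT chain is an example.

\begin{lemma}\label{tail}
Under Eq.~\eqref{mix}, every steady state satisfies $\Phi\le C'(1+H)$ for some $C'$.
\end{lemma}

\begin{proof}
We use the time-reversal identity behind the fluctuation theorem \cite{lsp}. Let $L$ be the generator of Eq.~\eqref{lang} and put $f(x,v)=P(x,-v)$. The Fokker--Planck equation becomes $Lf+2\Gamma v\cdot\nabla_vf+f\Tr\Gamma=0$. The entropy delivered to the baths is
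\begin{equation}
\Sigma_t=\sum_{i\in\mathcal B}\int_0^t\Big[\gamma_i\Big(\frac{v_i^2}{T_i}-1\Big)ds-\sqrt{\frac{2\gamma_i}{T_i}}\,v_i\,dw_i\Big].
\end{equation}
By It\^o's formula, $f(z_t)e^{-\Sigma_t}$ is a positive local martingale. Hence $f(z)\ge\mathbb E_z[f(z_t)e^{-\Sigma_t}]$.

Choose a continuous $g$ with compact support $\mathcal K$, $0\le g\le1$ and $\int g\,d\mu\ge3/4$. Take $t=C_1[1+H(z)]$ with $C_1$ large. By Eq.~\eqref{mix}, $z_t\in\mathcal K$ with probability at least $1/2$.

It\^o's formula for $H$ gives $\mathbb E_z\int_0^tv\cdot\Gamma v\,ds\le H(z)+t\Tr D$. With the It\^o isometry, this yields $\mathbb E_z|\Sigma_t|\le C_2[1+H(z)]$. By Markov's inequality, $\Sigma_t\le4C_2[1+H(z)]$ with probability at least $3/4$. Both events occur together with probability at least $1/4$, so
\[
f(z)\ge\tfrac14\,\big(\min_{\mathcal K}f\big)\,e^{-4C_2[1+H(z)]}.
\]
Since $H$ is even in $v$, the lemma follows.
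\end{proof}

At fixed $x$ this bound is quadratic in $v$. A leading part $\Phi_d\ge0$ with $d\ge4$ must therefore vanish, which proves the last assertion of Theorem~\ref{main}.

\section{Conclusions}

For controllable networks with nonlinear springs, the existence of a velocity-quadratic effective Hamiltonian is decided by one harmonic Lyapunov equation, together with normalizability. When it exists, the steady state is Eq.~\eqref{sol} and the entropy production does not depend on the nonlinearity. This never happens for an anharmonic chain with end beads at different temperatures, but it does happen for some networks with loops. The mass dependence observed for two beads is a general feature of networks whose beads see different temperatures.

Two questions remain. If some beads are undamped and Eq.~\eqref{mix} is unavailable, as for strongly pinned chains, our classification covers degree two but does not exclude even degrees $d\ge4$. Also, monotonic narrowing is proved here only for harmonic springs.

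\section*{Appendix A}

We prove necessity in Theorem~\ref{main}. Insert Eq.~\eqref{ansatz}, with $S$ symmetric, into Eq.~\eqref{fp} and separate the powers of $v$, as in Boltzmann's classical analysis of local Maxwellians:
\begin{gather}
\partial_iS_{jk}+\partial_jS_{ki}+\partial_kS_{ij}=0,\label{d3}\\
2E[a]=\Gamma S+S\Gamma-2SDS,\label{d2}\\
\nabla\phi=S\nabla U+(\Gamma-2SD)a,\label{d1}\\
a\cdot\nabla U=a\cdot Da+\Tr(\Gamma-DS).\label{d0}
\end{gather}
Here $E[a]_{ij}=(\partial_ia_j+\partial_ja_i)/2$. We write $U''$ for the Hessian and $U_{ij}$ for its entries. Normalizability gives $S(x)>0$ for almost every $x$, and hence $S(x)\ge0$ everywhere.

\emph{Preliminaries.} Equation~\eqref{d3} is the Killing tensor equation. It says that $v\cdot S(x+tv)v$ is independent of $t$, so
\begin{equation}
(x-y)\cdot S(x)(x-y)=(x-y)\cdot S(y)(x-y).
\label{kill}
\end{equation}
Differentiating twice in $y$ at $y=0$ recovers the classical fact that $S$ is a polynomial of degree at most two. Let $S_2$ be its quadratic part. The terms of bidegree $(3,1)$ and $(2,2)$ in Eq.~\eqref{kill} give
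\begin{equation}
S_2(x)x=0,\qquad y\cdot S_2(x)y=x\cdot S_2(y)x .
\label{S2}
\end{equation}
We use three facts.

(F1) For any smooth vector field $h$, with $E=E[h]$, we have the identity $\partial_j\partial_kh_i=\partial_jE_{ik}+\partial_kE_{ij}-\partial_iE_{jk}$ of linear elasticity. So $h$ is polynomial if $E$ is, and affine if $E$ is constant.

(F2) If $h$ is a homogeneous polynomial field of degree $n\ge2$ and $E[h](x)x=0$, then $h=0$. Indeed, $2E[h]x=(n-1)h+\nabla(x\cdot h)$. The scalar product with $x$ gives $2n\,x\cdot h=0$, and then $(n-1)h=0$.

(F3) If $S_{ll}$ is affine, then $\partial_lS=0$ and $S(x)e_l=S(0)e_l+\omega_lx$ with $\omega_l$ antisymmetric. Indeed, Eq.~\eqref{S2} gives $S_2(e_l)=0$. So $S(x+te_l)$ is affine in $t$ and positive semidefinite for all $t$, hence constant. Equation~\eqref{d3} then gives $E[Se_l]=0$, and (F1) applies.

\emph{Step 1: $Se_i$ is constant for $i\in\mathcal B$, and $a$ is affine.} By Eq.~\eqref{d2} and (F1), $a$ is a polynomial. The quartic part of $E[a]$ is $-S_2DS_2$, which annihilates $x$ by Eq.~\eqref{S2}. By (F2), the quintic part of $a$ vanishes. Thus $S_2DS_2=0$, so $S_2e_i=0$ for $i\in\mathcal B$, and (F3) applies to these beads.

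The matrix $\Gamma S$ is now affine, so the quadratic part of $E[a]$ is $-\sum_{i\in\mathcal B}\gamma_iT_i(\omega_ix)(\omega_ix)^T$. It annihilates $x$ by antisymmetry, so it vanishes by (F2). Hence $\omega_i=0$ for $i\in\mathcal B$. Then $E[a]$ is constant and $a$ is affine.

\emph{Step 2: $S$ is constant.} By Step 1, $(\Gamma-2SD)a$ is affine. Equation~\eqref{d1} therefore shows that $S\nabla U$ has constant curl.

Suppose that $s_k=Se_k$ is constant for all $k$ in a set $F$. By (F3), $\partial_kS=0$ for these $k$. Let $i\in F$ have a single neighbor $l$ outside $F$. The components of the curl with one index equal to $i$ show that $SU''e_i-U''s_i$ is constant, that is,
\begin{equation}
U_{il}\,S(x)e_l=\nabla(s_i\cdot\nabla U)-\sum_{k\in F}U_{ik}s_k+\text{const}.
\end{equation}
The entries $U_{il}$ and $U_{ik}$ depend only on coordinates in $F\cup\{l\}$. Differentiating with respect to $x_j$, for $j\notin F\cup\{l\}$, gives
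\begin{equation}
U_{il}\,\partial_jS_{kl}=\partial_j\partial_k(s_i\cdot\nabla U)\qquad\text{for all }k.
\label{prop}
\end{equation}

First take $k=l$. The right side is a constant multiple of $V_\nu'''(r_\nu)$, where $\nu$ joins $j$ and $l$; it is zero if there is no such spring. The factor $U_{il}$ is a nonzero multiple of $V_{\nu'}''(r_{\nu'})$, where $\nu'$ joins $i$ and $l$. The function $\partial_jS_{ll}$ does not depend on $x_i$. Nor does it depend on $x_l$, since Eq.~\eqref{d3} gives $\partial_lS_{ll}=0$.

Whatever the other coordinates are, we may thus evaluate $\partial_jS_{ll}$ by choosing $x_l$ so that $r_\nu=0$, and then $x_i$ so that $r_{\nu'}$ takes a fixed value with $V''_{\nu'}\ne0$. This shows that $\partial_jS_{ll}$ is constant. The derivatives of $S_{ll}$ along $F\cup\{l\}$ vanish, so $S_{ll}$ is affine.

By (F3), $\partial_jS_{kl}=(\omega_l)_{kj}$ is antisymmetric, and it vanishes if $j$ or $k$ lies in $F\cup\{l\}$. For the remaining $j,k$, Eq.~\eqref{prop} shows that it is also symmetric. Hence $\omega_l=0$, and $l$ may be added to $F$. By (H2), $S$ is a constant positive definite matrix.

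\emph{Step 3: the flow of $a$.} The position marginal $\rho$ is smooth, and the mean velocity at $x$ is the affine field $u=-S^{-1}a$. Integrating the Fokker--Planck equation over $v$ gives $\nabla\cdot(\rho u)=0$, so the flow of $u$ preserves the probability measure $\rho\,dx$. If $u$ had no zero, some vector $\ell$ would satisfy $\ell\cdot u\equiv1$. The law of $\ell\cdot x$ would then be translation invariant, which is impossible.

So $a=Gy$, where $y=x-x_*$ for some point $x_*$ and matrix $G$. Equation~\eqref{d0} at $x_*$ shows that its trace term vanishes. Integrating it along the flow of $-a$ gives
\begin{equation}
U(x_*+y)-U(x_*+e^{-tG}y)=\int_0^t|D^{1/2}Ge^{-sG}y|^2ds\ge0 .
\end{equation}
The sublevel sets of $U$ are compact, so $e^{-tG}$ is bounded for $t\ge0$. Hence $\mathbb R^N=E_0\oplus E_+$ with $G$-invariant summands, where $e^{-tG}\to0$ on $E_+$ and $G$ is diagonalizable over $\mathbb C$ on $E_0$, with purely imaginary eigenvalues. Let $\Pi$ project onto $E_0$ along $E_+$. The motion on $E_0$ is quasiperiodic, so $e^{-t_nG}\to\Pi$ along some sequence $t_n\to\infty$. Therefore
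\begin{equation}
U(x_*+y)=U(x_*+\Pi y)+q(y),\qquad q(y)=\int_0^\infty|D^{1/2}Ge^{-sG}y|^2ds ,
\label{split}
\end{equation}
where $q$ is a finite nonnegative quadratic form that vanishes on $E_0$. Put $\Omega=G\Pi$. The vanishing of $q$ on $E_0$ gives $D\Omega=0$. Equations~\eqref{split} and \eqref{d0} then give
\begin{equation}
\Omega y\cdot\nabla U(x_*+y)=G\Pi y\cdot\nabla U(x_*+\Pi y)=0 .
\label{rot}
\end{equation}

We claim that $\Omega$ is antisymmetric. Let $Gw=i\lambda w$ with $\lambda$ real and nonzero. Then $D\Omega=0$ gives $\Gamma w=0$. Equation~\eqref{d2} reads $G+G^T=\Gamma S+S\Gamma-2SDS$. Since $w^*(G+G^T)w=0$, it gives $DSw=0$, and hence $(G+G^T)w=0$. The real subspace spanned by these eigenvectors is thus invariant under both $G$ and $G^T$, and $G$ is antisymmetric on it. Its orthogonal complement is $G$-invariant, so it equals $\ker G\oplus E_+$, where $\Omega$ vanishes. This proves the claim.

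It follows that $\Omega e_k=0$ for $k\in\mathcal B$. Suppose this holds for all $k\in F$, and take $i,l$ as in (H2). Differentiating Eq.~\eqref{rot} in $x_i$ gives $U_{il}(\Omega y)_l=0$. Since $U_{il}\neq0$ on an open set, row $l$ of $\Omega$ vanishes, and so does column $l$. By (H2), $\Omega=0$.

The range of $G$ therefore lies in $\ker\Pi$, and Eq.~\eqref{split} shows that $G^T\nabla U=G^T\nabla q$ is affine. Together with the constant curl of $S\nabla U$, this gives
\begin{equation}
SU''-U''S\quad\text{and}\quad G^TU''\quad\text{are independent of }x.
\label{key}
\end{equation}

\emph{Step 4: identification of the state.} We have $U''=\sum_\nu V_\nu''b_\nu b_\nu^T$. If $\nu$ joins $i$ and $j$, then $\partial_i\partial_jU''$ is a nonzero multiple of $V_\nu''''b_\nu b_\nu^T$. For anharmonic $\nu$, Eq.~\eqref{key} thus gives
\begin{equation}
Sb_\nu=b_\nu/\theta_\nu,\qquad G^Tb_\nu=0 ,
\label{eig}
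\end{equation}
with $\theta_\nu>0$. Only wall springs can now contribute nonconstant terms to Eq.~\eqref{key}. They depend on distinct coordinates, so Eq.~\eqref{eig} holds for the anharmonic ones among them too.

Hence $b_\nu\cdot\nabla_v\Phi=b_\nu\cdot v/\theta_\nu$ for all $\nu\in\mathcal A$. By Eq.~\eqref{change}, $\Psi=\Phi-\sum_{\nu\in\mathcal A}W_\nu/\theta_\nu$ solves Eq.~\eqref{fp} for the reference network. By Eqs.~\eqref{d1} and \eqref{eig}, $\Psi$ is a quadratic polynomial, say $\nabla\Psi=Qz+p$. We do not yet know that $e^{-\Psi}$ is normalizable. Separating powers of $z$ in its equation gives
\begin{equation}
QA+A^TQ=2Q\mathcal DQ,\qquad A^Tp=2Q\mathcal Dp,\qquad \Tr A-\Tr\mathcal DQ+p\cdot\mathcal Dp=0 .
\end{equation}

The first equation shows that $\mathcal N=\ker Q$ is invariant under $A$. Multiplying it by the pseudoinverse of $Q$ and taking the trace gives $\Tr\mathcal DQ=\Tr A-\Tr(A|_{\mathcal N})$. The third equation becomes $\Tr(A|_{\mathcal N})+p\cdot\mathcal Dp=0$. All eigenvalues of $A$ have positive real part, so $\mathcal N=\{0\}$ and $\mathcal Dp=0$. The second equation then gives $p=0$.

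Finally, $Q^{-1}$ solves the Lyapunov equation, so $Q=\sigma^{-1}$ and $\Psi=\Phi_0+\text{const}$. This proves Eqs.~\eqref{sol} and \eqref{bal2}, and completes the proof of Theorem~\ref{main}. \hfill$\square$

\section*{Appendix B}

We prove Theorem~\ref{od} by combining the virial identity \cite{fal2} with the sum-of-squares form of the entropy production \cite{mnv}. We use unit masses. The rescaling preserves the form of the overdamped equation.

Let $\chi_R=\chi(|z|^2/R)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to one near zero. Test the Fokker--Planck equation against $x_i^2\chi_R$ and $x_iv_i\chi_R$. The moment assumption permits the limit $R\to\infty$, which gives $\langle x_iv_i\rangle=0$ and $\langle v_i^2\rangle=\langle x_i\partial_iU\rangle$. Testing the overdamped equation against $x_i^2$ in the same way gives $\langle x_i\partial_iU\rangle=T_i$. Hence $\langle v_i^2\rangle=T_i$.

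Next we bound $I=\int\nabla_vP\cdot D\nabla_vP/P$. Take $h$ with $h(0)=h'(0)=0$, with $h''$ continuous and compactly supported in $(0,\infty)$, and with $0\le h''(s)\le1/s$. Since $L^*P=0$,
\begin{equation}
L^*h(P)=h''(P)\,\nabla_vP\cdot D\nabla_vP-[Ph'(P)-h(P)]\Tr\Gamma .
\end{equation}
Here $Ph'(P)-h(P)\le P$ and $0\le h(P)\le C_hP$. Also $|L\chi_R|\le C(1+|z|^2+|\nabla U|^2)/R$. Integrate against $\chi_R$, let $R\to\infty$, and then let $h''$ increase to $1/s$. This gives $I\le\Tr\Gamma$. Therefore
\begin{equation}
\sum_i\gamma_iT_i\int P\Big(\partial_{v_i}\ln P+\frac{v_i}{T_i}\Big)^2dz=I-2\Tr\Gamma+\sum_i\gamma_i\frac{\langle v_i^2\rangle}{T_i}\le0 .
\end{equation}

It follows that $\Phi=\sum_iv_i^2/(2T_i)+\phi(x)$. Equation~\eqref{d1} gives $\partial_i\phi=\partial_iU/T_i$, so $(1/T_i-1/T_j)U_{ij}=0$. For neighboring beads $U_{ij}\not\equiv0$, and the graph is connected. Thus all $T_i$ equal a common $T$, and $P\propto e^{-H/T}$. \hfill$\square$

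\begin{thebibliography}{99}
\bibitem{rouse} P. E. Rouse, J. Chem. Phys. \textbf{21}, 1272 (1953).
\bibitem{rll} Z. Rieder, J. L. Lebowitz, and E. Lieb, J. Math. Phys. \textbf{8}, 1073 (1967).
\bibitem{tu} Z. C. Tu, Weighted average temperature as the effective temperature of a system in contact with two thermal baths, arXiv:2406.05801.
\bibitem{tj1} J. E. Thomas and R. S. Johal, Nonequilibrium steady states in bead-spring models: Entropy production and probability distributions, arXiv:2510.13453.
\bibitem{tj2} J. E. Thomas and R. S. Johal, Kinetic temperatures and inertial effects in a nonequilibrium bead-spring model, arXiv:2608.30809.
\bibitem{cehr} N. Cuneo, J.-P. Eckmann, M. Hairer, and L. Rey-Bellet, Electron. J. Probab. \textbf{23}, no.~55 (2018), arXiv:1712.09413.
\bibitem{ls} R. Lefevere and A. Schenkel, J. Stat. Phys. \textbf{115}, 1389 (2004).
\bibitem{ak} K. Aoki and D. Kusnezov, On the violations of local equilibrium and linear response, arXiv:nlin/0105063.
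\bibitem{liu} S. Liu, B. K. Agarwalla, J.-S. Wang, and B. Li, Phys. Rev. E \textbf{87}, 022122 (2013), arXiv:1211.5876.
\bibitem{wg} M. Wang and A. Y. Grosberg, Phys. Rev. E \textbf{101}, 032131 (2020), arXiv:1911.11127.
\bibitem{hhs} F. H\'erau, M. Hitrik, and J. Sj\"ostrand, St. Petersburg Math. J. \textbf{25}, 241 (2014).
\bibitem{soize} C. Soize, \emph{The Fokker--Planck Equation for Stochastic Dynamical Systems and Its Explicit Steady State Solutions} (World Scientific, Singapore, 1994).
\bibitem{ez} J.-P. Eckmann and E. Zabey, J. Stat. Phys. \textbf{114}, 515 (2004), arXiv:nlin/0305006.
\bibitem{fal1} G. Falasco, M. Baiesi, L. Molinaro, L. Conti, and F. Baldovin, Phys. Rev. E \textbf{92}, 022129 (2015), arXiv:1505.05088.
\bibitem{lsp} J. L. Lebowitz and H. Spohn, J. Stat. Phys. \textbf{95}, 333 (1999).
\bibitem{fal2} G. Falasco, F. Baldovin, K. Kroy, and M. Baiesi, New J. Phys. \textbf{18}, 093043 (2016), arXiv:1512.01687.
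\bibitem{mnv} C. Maes, K. Neto\v{c}n\'y, and M. Verschuere, J. Stat. Phys. \textbf{111}, 1219 (2003).
\end{thebibliography}

\end{document}
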